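\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PoA}{\mathsf{PoA}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Z}{\mathbb{Z}}

\title{Temporal Network Creation Games:\\ Tight Bounds on the Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal network, each link is available at a prescribed time, and a path must use its links in chronological order. The Temporal Reachability Network Creation Game of Bil\`o et al.\ (IJCAI 2023) models how such networks arise without a designer: each of $n$ agents buys as few incident edges of a complete temporal host graph as it needs to reach everybody else. The Price of Anarchy of this game was known to lie between $\Omega(\log n)$ and $\mathcal O(\sqrt n)$, and it was conjectured to be closer to the lower bound.

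We disprove this conjecture and close the gap for every lifetime. On host graphs with lifetime at most $t$, the Price of Anarchy is $\Theta(\min\{t,\sqrt n\})$, for Nash Equilibria as well as for Greedy Equilibria. It equals $(1-o(1))t$ whenever $t=o(\sqrt n)$, and $t-\Theta(1/\sqrt n)$ for every fixed $t\ge3$. With unrestricted lifetime, it remains $\Theta(\sqrt n)$ even if all time labels are distinct, and it is $\Theta(\sqrt k)$ if the agents only have to reach $k$ terminals.
\end{abstract}

\section{Introduction}

Transport schedules and chains of meetings are networks whose links exist only at certain times. They are also rarely planned by a single authority. Bil\`o et al.~\cite{BCF23} introduced a game with both features. The agents are the nodes of a complete graph with time labels on its edges. An agent pays one unit for each incident edge it creates, and it wants to reach all other agents by time-respecting paths. The equilibria of this game are temporally connected subgraphs, also called temporal spanners.

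The basic question about the game is how much larger an equilibrium can be than a smallest temporal spanner. The worst ratio is the Price of Anarchy (PoA). The main result of~\cite{BCF23} places it between $\Omega(\log n)$ and $\mathcal O(\sqrt n)$. Since the upper bound rests on a single forbidden local configuration, its authors expected the truth to be closer to $\log n$, and they restated this as a conjecture in a more general model~\cite{BCF25}. We show that the upper bound is in fact tight.

\subsection{Our Approach}

An equilibrium can only be dense if each of its many edges is indispensable for the agent who pays for it. We obtain such edges from a $d\times d$ grid of nodes. At odd times each row is covered by a star, and at even times each column is. Every star has a new center, who buys its edges. A row and a column share exactly one node. Hence a center needs each of its $d$ edges to reach a different center of the next time step. One time step thus adds $d^2$ indispensable edges but only $d$ nodes, and $d$ time steps give $d^3$ edges on $2d^2$ nodes.

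This graph is not yet an equilibrium, because no center reaches the centers of earlier time steps. We must add these connections without making any star edge dispensable, and each added edge must itself be indispensable for one of its endpoints. A single hub that serves the time steps in reverse order achieves this.

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is that, for all $n\ge3$ and $t\ge2$, the PoA on host graphs with $n$ nodes and lifetime at most $t$ satisfies
\[
\min\Big\{\frac t4,\frac{\sqrt n}8\Big\}\;\le\;\PoA_{\NE}(n,t)\;\le\;\PoA_{\GE}(n,t)\;\le\;\min\{t,3\sqrt n\}.
\]
Here the subscripts refer to Nash Equilibria and Greedy Equilibria. The lower bound is new, and the upper bound follows from~\cite{BCF23}. In particular, the PoA with unrestricted lifetime is $\Theta(\sqrt n)$.

For short lifetimes we also determine the leading constant. We prove that the PoA lies between $t-2t^2/\sqrt n$ and $t-t/(5\sqrt n)$ for $t\ge3$ and $n\ge25$ (Theorem~\ref{thm:short}). The second of these bounds improves the upper bound $t-t/(n-1)$ from~\cite{BCF23}, which is exact for $t=2$.

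Finally, we show that the high PoA is not caused by simultaneous edges. It is $\Theta(\sqrt n)$ also on host graphs whose labels are pairwise distinct, where strict and non-strict temporal paths coincide (Theorem~\ref{thm:distinct}). We also obtain the tight bound $\Theta(\sqrt k)$ for the variant with $k$ terminals (Theorem~\ref{thm:terminals}), which refutes the conjecture in the form stated in~\cite{BCF25}. Two of the proofs are given in the appendix.

\subsection{Related Work}

Strategic network formation with a reachability objective goes back to Bala and Goyal~\cite{BG00}, and Fabrikant et al.~\cite{FLM03} started the study of the PoA in network creation games. Bil\`o et al.~\cite{BCF23} carried these questions over to temporal graphs. Their lower bound of $\Omega(\log n)$ uses the labeled hypercube of Kempe, Kleinberg and Kumar~\cite{KKK02}. To our knowledge, it has remained the best lower bound for their game.

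Several variants have been studied since. In~\cite{BCF25}, the agents only have to reach $k$ terminals, and the PoA is shown to lie between $\Omega(\log k)$ and $\mathcal O(\sqrt k)$. The same paper considers a global setting, in which an agent may buy edges anywhere in the graph. There it proves lower bounds of $\Omega(\sqrt k)$ for Nash Equilibria and $\Omega(k)$ for Greedy Equilibria. These bounds do not transfer to the original game, where an edge must be needed by one of its own endpoints. Gawendowicz et al.~\cite{GKM26} let the agents choose the labels. One of their equilibria has two labels, whose components cross like rows and columns. Bui-Xuan et al.~\cite{BNS26} study a dynamic game whose cost function involves distances.

On the centralized side, complete temporal graphs have spanners with $\mathcal O(n\log n)$ edges by Casteigts, Peters and Schoeters~\cite{CPS21}, and with $7n$ edges by a recent result of Baligacs~\cite{Bal26}. The optimum is therefore always linear, and the order of the PoA depends only on how dense an equilibrium can be. Axiotis and Fotakis~\cite{AF16} constructed non-complete temporal graphs all of whose spanners have $\Omega(n^2)$ edges. We follow their general plan of combining a dense part, which is active in phases, with entry and exit nodes that restore connectivity without bypassing it. Their graphs are too dense to be equilibria of our game, as Theorem~\ref{thm:known} below shows.

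\subsection{Model and Notation}

We use the model of~\cite{BCF23} and write $[t]=\{1,\dots,t\}$.

\paragraph{Temporal Graphs.}
A \emph{temporal graph} is a simple undirected graph with one positive integer label on each edge. Only the order of the labels matters, so we may assume that they form a set $[t]$, and we call $t$ the \emph{lifetime}. A walk or path is \emph{temporal} if its labels are non-decreasing. Node $u$ \emph{reaches} $v$ if there is a temporal walk from $u$ to $v$. In that case there is also a simple temporal path from $u$ to $v$. We say that $u$ reaches $v$ \emph{by time $\ell$} if the walk uses only labels at most $\ell$, and \emph{before time $\ell$} if it uses only smaller labels. A graph is \emph{temporally connected} if every node reaches every node. The \emph{$\ell$-components} are the connected components of the graph formed by all nodes and the edges with label $\ell$.

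\paragraph{The Temporal Reachability Network Creation Game.}
The agents are the $n$ nodes of a complete temporal graph $H$, the \emph{host graph}. Each agent $u$ buys a set of incident edges of $H$, and the bought edges form a temporal graph $G$, which we identify with the strategy profile. We write $(u,v)$ for an edge bought by $u$ and call $u$ its \emph{owner}. Every edge can be traversed by all agents in both directions. The cost of $u$ is the number of edges it buys plus $K$ times the number of nodes it does not reach, where $K>1$ is a large constant.

The graph $G$ is a \emph{Nash Equilibrium} (NE) if no agent can lower its cost by changing its set of edges. It is a \emph{Greedy Equilibrium} (GE)~\cite{Len12} if no agent can do so by adding or deleting one edge. Every NE is a GE. A GE is temporally connected, since an agent can buy a direct edge to a node it misses, and no edge in it is bought twice. Its \emph{social cost}, the sum of all agents' costs, is thus its number of edges. The minimum social cost over all strategy profiles, the \emph{optimum}, is at least $n-1$.

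We let $\PoA_{\NE}(n,t)$ be the largest ratio between the social cost of an NE and the optimum, over all host graphs with $n$ nodes and lifetime at most $t$. We write $\PoA_{\NE}(n)$ if the lifetime is unrestricted, and we define $\PoA_{\GE}$ in the same way. All these values are at least $1$, because a spanning tree is an NE when all labels are equal.

\section{Properties of Equilibria}

We first reduce the construction of equilibria to a combinatorial task, and then bound the number of edges in an equilibrium. Both steps use the following notion, which corresponds to the necessary edges of~\cite{BCF23}.

\begin{definition}[witness]
Let $G$ be a temporal graph in which every edge has one owner. A node $x$ is a \emph{witness} for the edge $e=(u,v)$ if $u$ reaches $x$ in $G$ but not in $G-e$. We call $G$ \emph{witnessed} if it is temporally connected and every edge has a witness.
\end{definition}

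Every GE is witnessed. Note that a simple path starting at $u$ contains no edge at $u$ other than its first. So every simple temporal path from $u$ to a witness for $e=(u,v)$ starts with $e$ and avoids all other edges at $u$.

Conversely, every witnessed graph is an NE for a suitable host graph. The idea of making all unused edges late is from~\cite{BCF23}, where they receive a new largest label. We need to know that the last existing label suffices.

\begin{lemma}\label{lem:stable}
Let $G$ be a witnessed graph with labels in $[t]$. Let $H$ be a host graph on the same nodes that contains $G$ and in which all other edges have label at least $t$. Then $G$ is an NE for $H$.
\end{lemma}

\begin{proof}
Suppose that agent $u$ drops a set $D$ of its edges and buys a set $N$ of new edges. Buying an edge that is already owned by its other endpoint is useless, so we may assume that all edges in $N$ have label at least $t$. For each $e\in D$, fix a witness $x_e$, and let $C_e$ be the $t$-component of $x_e$ in $G-D$.

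These components are pairwise distinct. Indeed, let $C_e=C_f$ with $e\ne f$. A simple temporal path from $u$ to $x_f$ in $G$ avoids $e$. It can be extended to $x_e$ by edges of $G-D$ with label $t$, which contradicts the choice of $x_e$.

Now consider a simple temporal path from $u$ to $x_e$ after the strategy change. It is not contained in $G-D$, so it starts with an edge of $N$. Its remaining edges belong to $G-D$ and therefore have label exactly $t$. Hence its first edge ends in $C_e$. It follows that $u$ reaches at most $|N|$ of the $|D|$ witnesses. Its cost changes by at least
$|N|-|D|+K\cdot\max\{0,|D|-|N|\}\ge0$.
\end{proof}

We turn to upper bounds. For long lifetimes we use the following result.

\begin{theorem}[{\cite[Theorem 9]{BCF23}}]\label{thm:known}
Every GE with $n$ nodes has fewer than $\sqrt6\,n^{3/2}+n$ edges.
\end{theorem}

For short lifetimes, it is observed in~\cite{BCF23} that the edges of each label form a forest. We show that three consecutive forests cannot all have few components.

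\begin{lemma}\label{lem:components}
Let $G$ be a witnessed graph with $n$ nodes and labels in $[t]$, and let $c_\ell$ be its number of $\ell$-components. Then exactly $n-c_\ell$ edges have label $\ell$, and $n-c_\ell\le c_{\ell-1}c_{\ell+1}$ for $1<\ell<t$.
\end{lemma}

\begin{proof}
An edge on a cycle with a single label has no witness. So the edges with label $\ell$ form a forest, which gives the first claim.

Let $1<\ell<t$. For each edge $e$ with label $\ell$, fix a witness $x_e$ and a simple temporal path $P_e$ from the owner of $e$ to $x_e$. This path begins with one or more edges of label $\ell$. Let $y_e$ be the node at which this initial segment ends. Map $e$ to the pair consisting of the $(\ell-1)$-component of its owner and the $(\ell+1)$-component of $y_e$. It suffices to show that this map is injective.

Suppose that distinct edges $e$ and $f$, with owners $u$ and $w$, have the same image. Walk from $w$ to $u$ at time $\ell-1$, along $P_e$ to $y_e$ at time $\ell$, from $y_e$ to $y_f$ at time $\ell+1$, and along the rest of $P_f$ to $x_f$. This walk is temporal, so it contains $f$. As $f$ has label $\ell$, it lies on $P_e$. Hence $w$ lies on $P_e$, and $w\ne u$ because $e$ is the only edge of $P_e$ at $u$. But then $u$ can walk to $w$ at time $\ell-1$ and follow $P_e$ from there. It reaches $x_e$ without using $e$, a contradiction.
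\end{proof}

\begin{theorem}\label{thm:edges}
Every GE with $n\ge4$ nodes and labels in $[t]$ has at most $tn-2\lfloor t/3\rfloor\sqrt n$ edges.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:components}, the number of edges is $tn-\sum_{\ell\in[t]}c_\ell$. For $1<\ell<t$, the same lemma and the inequality of arithmetic and geometric means give
\[
c_{\ell-1}+c_\ell+c_{\ell+1}\;\ge\;c_\ell+2\sqrt{n-c_\ell}\;\ge\;c_\ell+\frac{2(n-c_\ell)}{\sqrt n}\;\ge\;2\sqrt n .
\]
We sum this over $\lfloor t/3\rfloor$ disjoint triples of consecutive labels.
\end{proof}

\section{Existence of Dense Equilibria}\label{sec:dense}

In this section, we construct witnessed graphs in which every label appears on a whole grid's worth of edges.

Let $t,d\ge2$ and $r\ge0$. The \emph{cells} are the elements of $\Z_d\times\Z_d$. For a \emph{level} $\ell\in[t]$ and $i\in\Z_d$, define the \emph{line}
\[
L_{\ell,i}=\begin{cases}\{i\}\times\Z_d&\text{if $\ell$ is odd,}\\ \Z_d\times\{i\}&\text{if $\ell$ is even.}\end{cases}
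\]
The lines of one level partition the cells, and any two lines of consecutive levels share exactly one cell.

\begin{definition}[grid graph]\label{def:grid}
The nodes of $G(t,d,r)$ are the $d^2$ cells, a \emph{center} $a_{\ell,i}$ for all $\ell\in[t]$ and $i\in\Z_d$, a \emph{relay} $b_{\ell,i}$ for all $1<\ell<t$ and $i\in\Z_d$, a \emph{hub} $h$, and a set $W$ of $r$ spare nodes. We also write $b_{1,i}=a_{1,i}$ and $b_{t,i}=a_{t,i}$, but we do not call these nodes relays. The edges are listed below, where $i$ ranges over $\Z_d$ and the first endpoint is the owner.
\begin{center}
\begin{tabular}{llll}
\toprule
type & edge & range & label\\
\midrule
(E1) & $(a_{\ell,i},z)$ & $\ell\in[t]$, $z\in L_{\ell,i}$ & $\ell$\\
(E2) & $(h,b_{\ell,i})$ & $\ell\in[t]$ & $t+1-\ell$\\
(E3) & $(a_{\ell,i},b_{\ell,i})$ & $1<\ell<t$ & $1$\\
(E4) & $(b_{\ell,i},a_{\ell,i+1})$ & $1<\ell<t$ & $t$\\
(E5) & $(w,a_{1,0})$ & $w\in W$ & $1$\\
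(E6) & $(h,w)$ & $w\in W$ & $t$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

Since $d\ge2$, no pair of nodes is joined twice. The graph has $d^2+2(t-1)d+1+r$ nodes and at least $td^2$ edges. The spare nodes only serve to adjust the number of nodes. See Figure~\ref{fig:grid} for an illustration.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  cell/.style={circle,fill,inner sep=1.8pt},
  agent/.style={draw,rounded corners,inner sep=3pt}]
\foreach \x in {0,1,2}
  \foreach \y in {0,1,2}
    \node[cell] (c\x\y) at (\x,\y) {};
\node at (1.75,1.75) {$z$};
\node[agent] (a) at (1,3.4) {$a_{\ell,i}$};
\node[agent] (x) at (4,1) {$a_{\ell+1,j}$};
\node[agent] (b) at (4,3.4) {$b_{\ell,i}$};
\node[agent] (h) at (7.5,3.4) {$h$};
\node[agent] (y) at (7.5,1) {$b_{\ell+1,j-1}$};
\draw[->] (a) -- node[left]{$\ell$} (c02);
\draw[->] (a) -- (c12);
\draw[->,very thick] (a) -- (c22);
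\draw[->] (x) -- node[below right]{$\ell+1$} (c20);
\draw[->] (x) -- (c21);
\draw[->,very thick] (x) -- (c22);
\draw[->] (a) -- node[above]{$1$} (b);
\draw[->] (h) -- node[above]{$t+1-\ell$} (b);
\draw[->] (h) -- node[right]{$t-\ell$} (y);
\draw[->] (y) -- node[above]{$t$} (x);
\end{tikzpicture}
\caption{Part of the grid graph for $d=3$ and $1<\ell<t-1$. Arrows point away from the owner. The center $a_{\ell,i}$ reaches $a_{\ell+1,j}$ through the cell $z$. The route through the hub is not temporal, because it arrives at $h$ one time step too late.}
\label{fig:grid}
\end{figure}

Let $A_\ell$ be the set of centers of level $\ell$. We record three facts that can be read off the definition.
\begin{itemize}
\item The $1$-components are the sets $\{a_{1,i}\}\cup L_{1,i}$, with $W$ added for $i=0$, the pairs $\{a_{\ell,i},b_{\ell,i}\}$ with $1<\ell<t$, and the set $\{h\}\cup A_t$.
\item The $t$-components are the sets $\{a_{t,i}\}\cup L_{t,i}$, the pairs $\{b_{\ell,i},a_{\ell,i+1}\}$ with $1<\ell<t$, and the set $\{h\}\cup A_1\cup W$.
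\item Call an edge \emph{middle} if its label is neither $1$ nor $t$. Let $F$ consist of the cells and the centers of the levels $1<\ell<t$, and let $B$ consist of the hub and the relays. Then $F$ and $B$ are disjoint, and every middle edge lies inside $F$ or inside $B$.
\end{itemize}

\begin{lemma}\label{lem:connected}
The graph $G(t,d,r)$ is temporally connected.
\end{lemma}

\begin{proof}
Every $1$-component and every $t$-component contains a center. So it suffices to show that each center $a_{\ell,i}$ reaches each center $a_{k,j}$.

Let $k>\ell$. Any two centers of consecutive levels have a common neighboring cell. We pass through one center of each of the levels $\ell,\ell+1,\dots,k$, using the labels $\ell,\ell+1,\ell+1,\dots,k-1,k-1,k$.

Let $k\le\ell$. The center $a_{\ell,i}$ reaches $b_{\ell,i}$ by time $1$ and hence $h$ by time $t+1-\ell\le t+1-k$. If $k\in\{1,t\}$, an edge with label $t+1-k$ leads from $h$ to $a_{k,j}$. Otherwise, such an edge leads to $b_{k,j-1}$, and an edge with label $t$ leads on to $a_{k,j}$.
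\end{proof}

\begin{lemma}\label{lem:witness}
Every edge of $G(t,d,r)$ has a witness.
\end{lemma}

\begin{proof}
For each edge $e$, we name a node that its owner does not reach once $e$ is deleted. All statements below refer to the graph without $e$.

\emph{Type (E1) with $\ell<t$.} Let $e=(u,z)$ with $u=a_{\ell,i}$, and let $j$ be such that $z\in L_{\ell+1,j}$. We claim that $x=a_{\ell+1,j}$ is a witness. We first observe:
\begin{enumerate}
\item[(a)] The only cells that $u$ reaches by time $\ell$ are those of $L_{\ell,i}\setminus\{z\}$.
\item[(b)] Agent $u$ does not reach $h$ before time $t+1-\ell$.
\end{enumerate}
For $\ell=1$, both statements hold because the $1$-component of $u$ contains no other cells and is disjoint from $B$. For $\ell>1$, the $1$-component of $u$ is $\{u,b_{\ell,i}\}$. The middle edges at $u$ have label $\ell$, the only middle edge at $b_{\ell,i}$ has label $t+1-\ell$, and no middle edge joins $F$ to $B$. This gives (a) and (b).

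The node $x$ is not in the $1$-component of $u$, and it has no edge with a label in $\{2,\dots,\ell\}$. Its $(\ell+1)$-component is $\{x\}\cup L_{\ell+1,j}$, and $L_{\ell+1,j}\cap L_{\ell,i}=\{z\}$. So by (a), $u$ does not reach $x$ by time $\ell+1$. If $\ell+1=t$, we are done. Otherwise, the only later edge at $x$ comes from the relay $b_{\ell+1,j-1}$. This relay is not in the $1$-component of $u$, and its only middle edge joins it to $h$ at time $t-\ell$. By (b), $u$ cannot use that edge. Hence $u$ does not reach $x$.

\emph{Type (E1) with $\ell=t$.} Let $e=(a_{t,i},z)$. The $1$-component of the owner is $\{h\}\cup A_t$, so before time $t$ it reaches only nodes of $B\cup A_t$. The cell $z$ has no edge with label $t$ left, so $z$ is a witness.

\emph{Type (E2).} Let $e=(h,b_{\ell,i})$. Before time $t$, the hub reaches only nodes of $B\cup A_t$. It does not reach $b_{\ell,i}$ before time $t$: for $\ell=1$ this node is outside $B\cup A_t$, for $1<\ell<t$ its only middle edge was $e$, and for $\ell=t$ its only edge with a label below $t$ was $e$. In these three cases, the $t$-component of $b_{\ell,i}$ is $\{a_{1,i}\}$, $\{b_{\ell,i},a_{\ell,i+1}\}$ and $\{a_{t,i}\}\cup L_{t,i}$, respectively. It contains no node of $B\cup A_t$ other than possibly $b_{\ell,i}$. So $b_{\ell,i}$ is a witness.

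\emph{Type (E3).} The owner has no edge with label $1$ left, so before time $t$ it reaches only nodes of $F$. The $t$-component of $h$ is disjoint from $F$, so $h$ is a witness.

\emph{Type (E4).} Let $e=(b_{\ell,i},a_{\ell,i+1})$. The remaining edges at $a_{\ell,i+1}$ have labels $1$ and $\ell$. The $1$-component of the owner is $\{a_{\ell,i},b_{\ell,i}\}$, so by time $\ell$ it reaches no node of $F$ outside $\{a_{\ell,i}\}\cup L_{\ell,i}$. Hence $a_{\ell,i+1}$ is a witness.

\emph{Type (E5).} The owner has only an edge with label $t$ left and reaches only $\{h\}\cup A_1\cup W$. Every cell is a witness.

\emph{Type (E6).} Let $e=(h,w)$. The node $w$ is not in $B\cup A_t$ and has no edge with label $t$ left, so it is a witness.
\end{proof}

It remains to choose the parameters and the host graph.

\begin{theorem}\label{thm:dense}
Let $n$ and $t$ be integers with $2\le t\le\sqrt n-1$. There is a host graph with $n$ nodes and lifetime $t$ whose optimum is $n-1$ and which has an NE with at least $t(\sqrt n-t)^2$ edges. Consequently,
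\[
\PoA_{\NE}(n,t)\ge t\Big(1-\frac t{\sqrt n}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Let $d=\lfloor\sqrt n\rfloor-t+1$. Then $d\ge2$ and $d\ge\sqrt n-t$, and
$d^2+2(t-1)d+1\le(d+t-1)^2\le n$.
So we can choose $r\ge0$ such that $G=G(t,d,r)$ has exactly $n$ nodes. We obtain $H$ by giving label $t$ to all pairs that are not adjacent in $G$. By Lemmas~\ref{lem:stable}, \ref{lem:connected} and~\ref{lem:witness}, $G$ is an NE for $H$. It has at least $td^2$ edges.

The cells are pairwise non-adjacent in $G$, and every other node is non-adjacent to some cell. Thus the complement of $G$ is connected. So $H$ has a spanning tree with the single label $t$, and the optimum is $n-1$.
\end{proof}

\section{Quality of Equilibria}

We can now determine the order of the PoA for all numbers of agents and all lifetimes.

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $t\ge2$,
\[
\min\Big\{\frac t4,\frac{\sqrt n}8\Big\}\le\PoA_{\NE}(n,t)\le\PoA_{\GE}(n,t)\le\min\{t,3\sqrt n\}.
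\]
\end{theorem}

\begin{proof}
For the upper bound, recall that the optimum is at least $n-1$. A GE has at most $t(n-1)$ edges by Lemma~\ref{lem:components}. For $n\le36$, it has at most $\binom n2\le3\sqrt n\,(n-1)$ edges. For $n>36$, Theorem~\ref{thm:known} bounds the ratio by $\frac{37}{36}(\sqrt6+\frac16)\sqrt n<3\sqrt n$.

The lower bound is trivial for $n<64$. For $n\ge64$, we apply Theorem~\ref{thm:dense} with lifetime $s=\min\{t,\lfloor\sqrt n/2\rfloor\}$ and put $\xi=s/\sqrt n\le\frac12$. This gives $\PoA_{\NE}(n,t)\ge s(1-\xi)^2$. If $s=t$, this is at least $t/4$. Otherwise $\xi\in[\frac38,\frac12]$. The function $\xi(1-\xi)^2$ is decreasing on this interval, so $s(1-\xi)^2=\xi(1-\xi)^2\sqrt n\ge\sqrt n/8$.
\end{proof}

\begin{corollary}
Both $\PoA_{\NE}(n)$ and $\PoA_{\GE}(n)$ are in $\Theta(\sqrt n)$.
\end{corollary}

For lifetime $2$, both prices are exactly $2-\frac2{n-1}$~\cite{BCF23}. For larger lifetimes, the PoA still tends to $t$, but more slowly.

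\begin{theorem}\label{thm:short}
For all $n\ge25$ and $t\ge3$,
\[
t-\frac{2t^2}{\sqrt n}\le\PoA_{\NE}(n,t)\le\PoA_{\GE}(n,t)\le t-\frac t{5\sqrt n}.
\]
In particular, both prices are $(1-o(1))t$ if $t=o(\sqrt n)$, and $t-\Theta(1/\sqrt n)$ if $t\ge3$ is fixed.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:dense} if $t\le\sqrt n-1$, and it is negative otherwise. For the upper bound, we use Theorem~\ref{thm:edges} together with $\lfloor t/3\rfloor\ge t/5$ and $\sqrt n\ge5$:
\[
\PoA_{\GE}(n,t)\le\frac{tn-\frac25t\sqrt n}{n-1}=t-t\cdot\frac{\frac25\sqrt n-1}{n-1}\le t-\frac t{5\sqrt n}.\qedhere
\]
\end{proof}

The grid graph uses paths with several edges of the same label. Such paths are not needed for the lower bound. One can keep the stars on the grid and replace the hub by a larger gadget with $\mathcal O(n)$ edges.

\begin{theorem}\label{thm:distinct}
On host graphs with $n$ nodes and pairwise distinct labels, the PoA is $\Theta(\sqrt n)$, with respect to both NE and GE.
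\end{theorem}

Finally, we consider the local terminal model of~\cite{BCF25}. There, $k$ of the $n$ nodes are \emph{terminals}, agents still buy incident edges only, and they pay the penalty only for terminals they do not reach.

\begin{theorem}\label{thm:terminals}
In the local terminal model with $n$ nodes and $k$ terminals, where $2\le k\le n$, the PoA is $\Theta(\sqrt k)$, with respect to both NE and GE.
\end{theorem}

\section{Conclusion and Outlook}

We have shown that the PoA of the Temporal Reachability Network Creation Game is $\Theta(\min\{t,\sqrt n\})$. Up to a lifetime of order $\sqrt n$, each further time step can thus add a linear number of edges to an equilibrium, even though a spanning tree would suffice.

Our bounds leave two finer questions open. We do not know the leading constant when $t$ is of order $\sqrt n$ or larger, and we do not know how the second-order term in Theorem~\ref{thm:short} depends on $t$. Our results also do not settle the conjecture from~\cite{BCF23} that every host graph has an equilibrium. A related question is how good the best equilibrium can be guaranteed to be. The host graphs of Theorem~\ref{thm:dense} give no lower bound here, since their optimal spanning trees are equilibria as well.

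\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound, let $n\ge44$ and $d=\lfloor\sqrt{(n-4)/10}\rfloor\ge2$. We construct a witnessed graph $G$ with $n$ nodes, distinct labels and at least $d^3$ edges.

\medskip\noindent\emph{The core.}
Take the cells, the centers and the edges (E1) of Definition~\ref{def:grid} with $t=d$. Relabel these edges with distinct labels so that all edges of level $\ell$ precede all edges of level $\ell+1$. Call this graph $C$ and its node set $U$. It has $2d^2$ nodes and $d^3$ edges. Identify $\Z_d$ with $\{0,\dots,d-1\}$, and define $\sigma,\tau\colon U\to\Z$ by
\begin{align*}
\sigma(z)=\tau(a_{1,i})&=-i&&\text{for }z\in L_{1,i},\\
\sigma(a_{\ell,i})=\tau(a_{\ell+1,i})&=\ell&&\text{for }1\le\ell<d,\\
\sigma(a_{d,i})=\tau(z)&=d+i&&\text{for }z\in L_{d,i}.
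\end{align*}
Call $v$ a \emph{target} of $u$ if $\sigma(u)=\tau(v)$. The target of a cell is its center of level $1$. The targets of a center of level $\ell<d$ are the centers of level $\ell+1$, and those of a center of level $d$ are the cells of its line. So every node has a target and reaches all of its targets in $C$.

Moreover, every edge $e=(a_{\ell,i},z)$ has a witness in $C$ that is a target of its owner. For $\ell=d$, this is $z$. For $\ell<d$, it is the center $a_{\ell+1,j}$ with $z\in L_{\ell+1,j}$. Indeed, without $e$, the owner reaches no cell of $L_{\ell+1,j}$ by the end of level $\ell$, and the stars of level $\ell+1$ are node-disjoint.

\medskip\noindent\emph{The graph $G$.}
For each sign $s\in\{+,-\}$, add nodes $g^s$ and $h^s$ and sets $P^s=\{p^s_v\mid v\in U\}$ and $Q^s=\{q^s_v\mid v\in U\}$. This gives $10d^2+4\le n$ nodes. Add a set $W$ of spare nodes to get exactly $n$.

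A \emph{triangle on} $(x,y,v)$ consists of the edges $(x,v)$, $(y,v)$, $(y,x)$, in this temporal order. Within a triangle, every node reaches the other two. If one edge is deleted, its owner no longer reaches its other endpoint within the triangle.

The edges of $G$ get distinct labels and appear in six successive rounds. Within a round, the order is arbitrary unless specified.
\begin{enumerate}
\item The edges $(w,g^+)$ for $w\in W$ and $(q,g^s)$ for $q\in Q^s$, followed by the two edges $(h^s,g^s)$.
\item A triangle on $(p_v^+,p_v^-,v)$ for each $v\in U$.
\item The edges of $C$, in their order.
\item The edges $(p,h^s)$ for $p\in P^s$ and $(h^s,q)$ for $q\in Q^s$. The edge at $p_u^+$ precedes the edge at $q_v^+$ if and only if $\sigma(u)<\tau(v)$. The edge at $p_u^-$ precedes the edge at $q_v^-$ if and only if $\sigma(u)>\tau(v)$.
\item A triangle on $(q_v^+,q_v^-,v)$ for each $v\in U$.
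\item The two edges $(h^s,g^{-s})$, followed by the edges $(h^s,p)$ for $p\in P^{-s}$ and $(h^+,w)$ for $w\in W$.
\end{enumerate}
To obtain the order in round 4, give $p_u^s$ the value $\sigma(u)$ and $q_v^s$ the value $\tau(v)$. Sort increasingly for $s=+$ and decreasingly for $s=-$, and break ties in favor of $Q^s$.

\medskip\noindent\emph{Temporal connectivity.}
Let $u\in U$. Each of $u,p_u^+,p_u^-$ reaches all three of these nodes by the end of round 2. By the end of round 4, it reaches $h^+$, $h^-$ and, for every $v\in U$, one of $v,q_v^+,q_v^-$, according to whether $\sigma(u)$ is equal to, smaller than or larger than $\tau(v)$. Round 5 then gives all of $U\cup Q^+\cup Q^-$, and round 6 gives the remaining nodes.

Every other node reaches $g^s$ and $h^s$ by the end of round 1, for some sign $s$. It reaches $P^s\cup Q^s$ in round 4 and $U\cup Q^{-s}$ in round 5. The first two edges of round 6 take it to $g^{-s}$ and $h^{-s}$, and the later ones to $P^{-s}\cup W$.

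\medskip\noindent\emph{Witnesses.}
We use two observations, which remain true when an edge is deleted.
\begin{enumerate}
\item[(i)] An agent that reaches neither $g^s$ nor $h^{-s}$ by the end of round 4 never reaches $g^s$. This is because the only later edge at $g^s$ is the first edge at $h^{-s}$ after round 4.
\item[(ii)] An agent that reaches none of $v,q_v^+,q_v^-$ by the end of round 4 never reaches $v$. This is because the only later edges at these nodes form their triangle.
\end{enumerate}
We now delete an edge $e$ and distinguish by its round.

\emph{Round 1.} Let $e=(y,g^s)$. Then $y$ has no edge left before round 4, and in round 4 it cannot leave $\{h^s\}\cup P^s\cup Q^s$ (or has no edge at all, if $y\in W$). By (i), $g^s$ is a witness.

\emph{Round 2.} If $e=(p_u^s,u)$, the owner reaches no node outside $\{p_u^+,p_u^-\}$ before round 4. Let $v$ be a target of $u$. By the order in round 4, the owner reaches neither $q_v^+$ nor $q_v^-$ in that round, so $v$ is a witness by (ii). If $e=(p_u^-,p_u^+)$, the owner reaches only nodes of $U\cup\{p_u^-\}$ before round 4. So it does not reach $h^+$ in round 4, and $g^-$ is a witness by (i).

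\emph{Round 3.} Let $u$ be the owner of $e$, and let $v$ be a target of $u$ that is a witness for $e$ in $C$. Before round 4, $u$ reaches only $p_u^+$, $p_u^-$ and nodes of $U\setminus\{v\}$. In round 4, it reaches neither $q_v^+$ nor $q_v^-$. By (ii), $v$ is a witness.

\emph{Round 4.} If $e=(p_u^s,h^s)$, the owner reaches only nodes of $U\cup\{p_u^+,p_u^-\}$ before round 4, so it does not reach $h^s$ in that round. By (i), $g^{-s}$ is a witness. If $e=(h^s,q_v^s)$, the owner reaches only itself and $g^s$ before round 4. By (ii), $v$ is a witness.

\emph{Round 5.} The owner is some $q_v^s$. Before round 5, it reaches only nodes of $\{g^s,h^s\}\cup P^s\cup Q^s\cup W$, and hence no other node of its triangle. So it does not reach the other endpoint of $e$ in round 5. That endpoint has no edge in round 6 and is a witness.

\emph{Round 6.} Let $e=(h^s,y)$. Before round 6, $h^s$ reaches only nodes of $\{g^s,h^s\}\cup P^s\cup U\cup Q^+\cup Q^-$. The node $y$ is not among them and has no edge left in round 6, so it is a witness.

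\medskip\noindent\emph{The host graph.}
The complement of $G$ is connected. Indeed, $g^+$ and $g^-$ are non-adjacent in $G$, their only common neighbors are $h^+$ and $h^-$, and these two nodes have no neighbor in $U$. Fix a spanning tree $T$ of the complement. Give all edges of the complement distinct labels larger than those of $G$, such that the labels increase along every path of $T$ that starts at $h^+$. By Lemma~\ref{lem:stable}, $G$ is an NE for the resulting host graph.

Outside round 3, the graph $G$ has $14|U|+4+2|W|\le3n$ edges. As seen in the proof of connectivity, every node reaches $h^+$ using only these edges. Together with $T$, they form a temporally connected graph with at most $4n$ edges. The PoA is therefore at least $d^3/(4n)\in\Omega(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminals}]
The upper bound of $\mathcal O(\sqrt k)$ for GE is proved in~\cite{BCF25}. For the lower bound we may assume $k\ge64$. By the proofs of Theorems~\ref{thm:dense} and~\ref{thm:main}, there is a witnessed graph $G$ with $k$ nodes, $m\in\Omega(k^{3/2})$ edges and a connected complement. Let $t$ be its lifetime. We replicate $G$ as in the graph product of~\cite{BCF25}, and verify this special case directly.

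Take $\lfloor n/k\rfloor$ disjoint copies of $G$, and let the nodes of the first copy be the terminals. Each node of another copy buys an edge with label $t+1$ to its counterpart in the first copy. Each of the remaining $n-k\lfloor n/k\rfloor$ nodes buys one edge with label $1$ to a terminal. All other pairs get label $t+1$ in the host graph.

Every agent reaches every terminal. Moreover, every edge has a witness that is a terminal. To see this, note that no agent in a copy reaches another copy by time $t$, and that the $(t+1)$-component of a terminal consists of its counterparts. So for an edge inside a copy, we can take the terminal that corresponds to its witness in $G$. For every other edge, we take its terminal endpoint.

The proof of Lemma~\ref{lem:stable} applies without change when the witnesses are terminals, so the constructed graph is an NE. Its complement is connected, so the optimum is at most $n-1$. Hence the PoA is at least $\lfloor n/k\rfloor\,m/n\ge m/(2k)\in\Omega(\sqrt k)$.
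\end{proof}

\end{document}
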